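# A direct proof of the Farber–Hanbury theorem on mature graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber and Hanbury proved that adding an edge to a mature graph gives a mature graph, provided the two ends of the edge do not separate the original graph. We prove this from the definitions in under a page, by adding one explicit boundary to a cycle. The same boundary formula gives their finer exact sequences. We also deduce from the theorem the Ko–Park classification of mature graphs, without discrete Morse theory.

## 1. Introduction

A *graph* is a finite one-dimensional simplicial complex. Homology has integer coefficients. For a connected graph $\Gamma$ let
$$F(\Gamma)=\{(x,y)\in\Gamma\times\Gamma : x\ne y\}.$$
The two projections induce a homomorphism
$$\alpha\colon H_1(F(\Gamma))\to H_1(\Gamma)\oplus H_1(\Gamma)=H_1(\Gamma\times\Gamma).$$
The graph is *mature* if it is not homeomorphic to an interval and $\alpha$ is an isomorphism. The following is the main theorem of [FH].

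**Theorem 1 (Farber–Hanbury).** *Let $\Gamma$ be mature, and let $\hat\Gamma=\Gamma\cup e$ be obtained by adding an edge between two distinct vertices $u,v$. If the space $\Gamma-\{u,v\}$ is connected, then $\hat\Gamma$ is mature.*

### Previous proofs

We know of three routes to Theorem 1.

1. Farber and Hanbury [FH, §§2, 4–6] identify $\ker\alpha$ with the cokernel of the intersection form of Barnett and Farber [BF]. They construct a linking homomorphism into this cokernel and use it to describe a connecting map in a second long exact sequence. A diagram chase then gives the theorem.
2. Ko and Park [KP] compute $H_1(F(\Gamma))$ for every connected graph, using discrete Morse theory and the decomposition into 3-connected components. This classifies mature graphs, as conjectured in [FH], and Theorem 1 follows.
3. Karolak [K, Theorem 1.1(b)] uses homotopy colimits to describe how the configuration space of the *cone* over $\Gamma$ changes when an edge is added. Theorem 1 follows from this and a result of Copeland [K, Proposition 1.5].

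For the related *unordered* configuration spaces, a more elementary alternative to [KP] is given in [HKRS].

### What is new

The contribution is the proof in Section 2. Instead of computing how the homology changes, we take a single cycle in $\ker\alpha$ and move it off the new edge. The idea is this: while one particle crosses $e$, the other can be moved to a fixed parking place, because $\Gamma-\{u,v\}$ is connected. After that, opposite crossings cancel.

The proof uses only cellular chains. It needs no intersection form, linking homomorphism, relative homology, exact sequence, Morse theory or homotopy colimit.

We keep three elementary ingredients of the original proof, and prove each of them:

- the classical cell model of $F(\Gamma)$ [Hu, A];
- the surjectivity of $\alpha$ [BF, Proposition 1.3];
- the list of cells created by the new edge [FH, §5].

Sections 3 and 4 are not needed for Theorem 1. Section 3 shows that the simplification loses none of the finer information in [FH, Theorems 12(a) and 14]. Section 4 gives a short proof of the classification of mature graphs. All three theorems of this paper are known statements; only the proofs are offered as new.

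## 2. Proof of Theorem 1

**Step 1: the cell model.** For a graph $X$, let $D(X)\subset F(X)$ be the union of the cells $\sigma\times\tau$, where $\sigma,\tau$ are disjoint closed simplices of $X$. *Then $F(X)$ deformation retracts onto $D(X)$.*

Write points of $X$ as vectors of barycentric coordinates. For $x\neq y$, let $m$ be the coordinatewise minimum of $x$ and $y$, and let $s<1$ be the sum of the coordinates of $m$. Put
$$(x_t,y_t)=\left(\frac{x-tm}{1-ts},\ \frac{y-tm}{1-ts}\right),\qquad 0\le t\le1 .$$
These are points of $X$, since their supports do not grow. They are distinct, since $x_t-y_t=(x-y)/(1-ts)$. At $t=1$ their supports are disjoint, and on $D(X)$ we have $m=0$. This is the required retraction.

**Step 2: surjectivity.** *If a connected graph $X$ is not a circle, then $\alpha$ is onto.*

The group $H_1(X)$ is generated by simple cycles $C$. Each such $C$ misses some point $p$ of $X$. The cycles $C\times p$ and $p\times C$ lie in $F(X)$ and map to $(C,0)$ and $(0,C)$.

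This applies to $\hat\Gamma$, which is not a circle because $\Gamma$ is not an interval. Also, $\hat\Gamma$ is not an interval, because it contains a cycle.

**Step 3: injectivity.** The vertices $u,v$ are not adjacent in $\Gamma$. Otherwise the open edge between them would be a component of $\Gamma-\{u,v\}$, hence all of it, and $\Gamma$ would be an interval. So $\hat\Gamma$ is simplicial.

Let $\Gamma_0$ be the subgraph spanned by the vertices other than $u,v$. It is connected, being a retract of $\Gamma-\{u,v\}$. A cell of $D(\hat\Gamma)$ either lies in $D(\Gamma)$ or has $e$ as one factor, and in that case its other factor lies in $\Gamma_0$.

Let $z$ be a cellular 1-cycle in $D(\hat\Gamma)$ with $\alpha[z]=0$. Write
$$z=z_0+e\times a+b\times e, \tag{1}$$
where $z_0$ is a 1-chain in $D(\Gamma)$ and $a,b$ are 0-chains in $\Gamma_0$.

A graph has no 2-cells, so both projections of $z$ vanish as chains. The coefficient of $e$ in the first projection is the sum of the coefficients of $a$, so this sum is zero. The same holds for $b$. Since $\Gamma_0$ is connected, $a=\partial A$ and $b=\partial B$ for some 1-chains $A,B$ in $\Gamma_0$. In $D(\hat\Gamma)$ we have
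$$\partial(e\times A-B\times e)=\partial e\times A+B\times\partial e-e\times\partial A-\partial B\times e. \tag{2}$$
Adding (2) to (1), we see that $z$ is homologous to
$$z'=z_0+\partial e\times A+B\times\partial e .$$
This cycle lies in $D(\Gamma)$. It has the same projections as $z$, namely zero. Since $\Gamma$ is mature, $z'$ is a boundary, and hence so is $z$. ∎

## 3. The exact sequence for an added edge

We need a classical fact, due to Patty (see [BF, §1]).

**Lemma.** *If a connected graph $\Gamma$ has a vertex of valence at least 3, then $D(\Gamma)$ is connected.*

*Proof.* Write $\sim$ for "lies in the same component as". Every component contains a pair of vertices. Moving the first vertex along a shortest path towards the second, we reach a pair of adjacent vertices.

If $xy$ and $yw$ are distinct edges, then $(x,y)\sim(x,w)\sim(y,w)$. So an adjacent pair can be moved to the ends of any chosen edge, in one of the two orders. If $c$ has distinct neighbours $p,q,r$, then $(p,c)\sim(c,q)\sim(r,c)\sim(c,p)$. So the two orders on the edge $pc$ are equivalent. ∎

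Write $Q(\Gamma)=\ker\alpha$. In this section $\Gamma$ need not be mature and $\Gamma_0$ need not be connected.

**Theorem 2 (Farber–Hanbury).** *Let $\Gamma$ be connected, and neither an interval nor a circle. Let $\hat\Gamma=\Gamma\cup e$, where $e$ joins distinct non-adjacent vertices $u,v$. There is an exact sequence*
$$0\to H_2(F(\Gamma))\to H_2(F(\hat\Gamma))\xrightarrow{\rho}H_1(\Gamma_0)^2\xrightarrow{\lambda}Q(\Gamma)\to Q(\hat\Gamma)\xrightarrow{\kappa}\tilde H_0(\Gamma_0)^2\to0 ,$$
*where $\lambda(A,B)=[\partial e\times A+B\times\partial e]$ and the unlabelled maps are induced by inclusion.*

The two terms of $\lambda$ are the linking homomorphism of [FH] and its image under exchange of the particles.

*Proof.* Every 2-chain of $D(\hat\Gamma)$ can be written uniquely as $c=c_0+e\times A-B\times e$, with $c_0$ in $D(\Gamma)$ and $A,B$ in $\Gamma_0$. By (2), $\partial c$ lies in $D(\Gamma)$ exactly when $A$ and $B$ are cycles. In that case
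$$\partial c=\partial c_0+\partial e\times A+B\times\partial e .$$
Define $\rho(c)=(A,B)$ for a 2-cycle $c$. There are no 3-cells, so the last formula gives exactness at the first four groups.

For $[z]\in Q(\hat\Gamma)$, written as in (1), define $\kappa[z]=([a],[b])$. This is well defined by (2), and it vanishes on the image of $Q(\Gamma)$. Conversely, if $a$ and $b$ are boundaries, Step 3 replaces $z$ by a cycle $z'$ with $[z']\in Q(\Gamma)$. This gives exactness at $Q(\hat\Gamma)$.

Finally, let $a,b$ be 0-chains in $\Gamma_0$, each with coefficient sum zero. The boundary of $e\times a+b\times e$ lies in the connected complex $D(\Gamma)$, so we can complete this chain to a cycle of the form (1). The projections of that cycle lie in $\Gamma$. By Steps 1 and 2 we can cancel them by subtracting a cycle of $D(\Gamma)$. Hence $\kappa$ is onto. ∎

## 4. The classification of mature graphs

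**Theorem 3 (Ko–Park).** *A connected graph is mature if and only if it is a subdivision of a non-planar 3-connected graph.*

We use the following standard facts.

- A graph is non-planar if and only if it contains a subdivision of $K_5$ or $K_{3,3}$ (Kuratowski; see [Di]).
- Any two vertices of a 3-connected graph are joined by three internally disjoint paths (Menger; see [Di]).
- $D(K_5)$ and $D(K_{3,3})$ are closed orientable surfaces of genus 6 and 4 ([A]; see [BF, §1]).

By the last fact and Step 2, the map $\alpha$ is a surjection $\mathbb Z^{12}\to\mathbb Z^{12}$ for $K_5$ and $\mathbb Z^8\to\mathbb Z^8$ for $K_{3,3}$. So both graphs are mature. Note also that maturity depends only on the homeomorphism type.

### Necessity

Let $\Gamma$ be mature.

**(a) $\Gamma$ is non-planar.** We use the usual winding number argument. Since $F(S^1)\simeq S^1$, the graph $\Gamma$ is not a circle. So it contains a tree $Y$ made of three edges at one vertex.

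By the Lemma, there is a path in $F(Y)$ from some $(x,y)$ to $(y,x)$. Follow it by the same path with the particles exchanged. This gives a loop $\ell$, and $\alpha[\ell]=0$ because $Y$ is contractible.

If $\Gamma\subset\mathbb R^2$, then $(x-y)/|x-y|$ restricts on $\ell$ to an odd map $S^1\to S^1$. Such a map has odd degree, so $[\ell]\ne0$. This contradicts maturity.

**(b) An obstruction.** Suppose $\Gamma=L\cup R$, where the subgraphs $L,R$ intersect in exactly two vertices $u,v$. Say that $L$ *forks* if there are two arcs in $L-v$ starting at $u$, neither of which contains the far end of the other. This happens in either of two cases:

- $u$ has two edges in $L$. Take their first halves.
- An edge path in $L-v$ joins $u$ to another vertex of valence at least 3. Prolong it halfway along two further edges at that vertex.

*We claim that $L$ and $R$ cannot both fork.* Suppose they do. Joining the arcs in pairs gives arcs $P,P'\colon[-1,1]\to\Gamma-v$. Both pass from $L$ to $R$ through $u$ at time 0, and neither contains an end of the other. So $P\times P'$ restricts on the boundary of the square to a loop $\ell$ in $F(\Gamma)$, with $\alpha[\ell]=0$. This square also appears in [FH, §7].

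Choose a continuous map $f\colon\Gamma\to\mathbb R/2\pi\mathbb Z$ with $f(u)=0$ and $f(v)=\pi$, sending the rest of $L$ into $(-\pi,0)$ and the rest of $R$ into $(0,\pi)$. Then $f\times f$ maps $F(\Gamma)$ into the torus punctured at $(0,0)$ and $(\pi,\pi)$.

The image of $\ell$ lies in $(-\pi,\pi)^2$. It winds once around $(0,0)$, because $f(P(s))$ and $f(P'(t))$ have the signs of $s$ and $t$. A loop around one puncture of a twice-punctured torus is non-zero in homology. So $[\ell]\neq0$, a contradiction.

**(c) $\Gamma$ is 2-connected.** Otherwise, take a non-planar block $K$ (a maximal 2-connected subgraph). It contains a cut vertex $u$ of $\Gamma$. Subdivide an edge of $K$ at $u$ by a new vertex $v$.

Let $L$ be the union of the edge $uv$ and a component of $\Gamma-u$ disjoint from $K$. Let $R$ be the union of the other edges. Then $u$ has at least two edges in $L$. Also, a path in $K$ avoiding $v$, and hence lying in $R$, joins $u$ to another vertex of valence at least 3. So both sides fork, contrary to (b).

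**(d) Conclusion.** Suppress the vertices of valence 2. By (a) and (c), the result is a loopless multigraph $G$ with at least five vertices, all of valence at least 3.

Suppose two vertices $u,v$ either separate $G$ or are joined by two parallel edges. Then $\Gamma=L\cup R$ with $L\cap R=\{u,v\}$, where each side either is that pair of parallel edges or contains a vertex $w\neq u,v$ of $G$. In the second case, (c) gives a path from $w$ to $u$ avoiding $v$, and this path stays in that side. So both sides fork, contrary to (b). Hence $G$ is a 3-connected simplicial graph.

### Sufficiency

The search for a path below follows Barnette and Grünbaum [BG]; see also [S] and [Di].

Let $G$ be non-planar and 3-connected. By Kuratowski's theorem it has a mature subgraph. Choose a mature subgraph $H$ with as many edges as possible, and suppose that $H\ne G$.

By necessity, $H$ is a subdivision of a 3-connected graph. Call the subdivided closed edges *branches*, and their ends *branch vertices*. An *$H$-path* is a path in $G$ of positive length that meets $H$ exactly in its two ends. We claim that some $H$-path $P$ has ends $x,y$ that lie on no common branch.

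- Suppose some branch has an interior vertex. Deleting the two ends of this branch leaves $G$ connected. In the remaining graph, take a shortest path from the interior vertices of the branch to the other vertices of $H$. This path is as required.
- Suppose every branch is a single edge. Since $G$ is 2-connected and $H\neq G$, there is an $H$-path $P$. If its ends were joined by an edge of $H$, then $P$ would have at least two edges. Replacing that edge by $P$ would give a subgraph homeomorphic to $H$ with more edges, which is impossible.

The space $H-\{x,y\}$ is connected. Indeed, each branch contains at most one of $x,y$, so every remaining point can be joined to a remaining branch vertex. Any two of these vertices are joined in $H$ by three internally disjoint paths, one of which misses both $x$ and $y$.

By Theorem 1, $H\cup P$ is mature. This contradicts the choice of $H$. Hence $H=G$, so $G$ and all its subdivisions are mature. ∎
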